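\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Clop}{\mathrm{Clop}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\OU}{\mathcal{O}^{\uparrow}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pries}{\mathbf{P}(\mathcal{K},\Gamma)}

\title{Priestley-type dualities by\\ prime filters and compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Caramello's general duality theorem between categories of posets with covers and categories of Priestley spaces. The proof rests on the prime filter theorem and the compactness of Cantor cubes. It presupposes neither topos theory nor the classical Priestley duality, which it yields as a special case.
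\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we give an elementary proof of the main result of Caramello's paper \cite{C2}, namely the general duality of its section 4.3, together with the accompanying Theorems 4.7 and 4.8. The data are a category of posets, equipped with subcanonical Grothendieck topologies whose theories of prime filters are coherent, and an invariant which recognizes each poset inside its frame of ideals. The prime filters of such a poset then form a Priestley space, whose open upper sets are the ideals and whose clopen sets form the free Boolean algebra on the poset. The construction is a duality onto a category of ordered spaces described in terms of the invariant.

The original proof draws on syntactic categories and Morleyizations, the existence of points of coherent toposes, the Stone-type dualities of \cite{C1}, and Priestley's duality \cite{Pr}. One can shorten it by applying Priestley's duality to the lattice of compact ideals, or by combining a Stone-type duality for posets with Cornish's theorem \cite{Co}. Both routes leave the substance of the argument inside an earlier duality theorem.

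We work instead with the set of prime filters as a closed subset of a Cantor cube, and make two observations. Algebraically, finite axioms are preserved by lattice homomorphisms into $\{0,1\}$; this gives both the existence of enough points and the universal property of the clopen sets. Topologically, one argument about directed families of closed sets both describes the open upper sets and identifies the spaces which arise. The correspondence between arrows is then a matter of unwinding definitions. The whole proof consists of Lemmas \ref{induced} and \ref{basis} and Theorems \ref{rep} and \ref{main}. It constructs the free Boolean algebra instead of assuming its existence, and it also gives a duality which needs no invariant.

The ingredients are classical, and only the economy of their arrangement is claimed here. The compactness argument is a directed form of Priestley's (cf.\ \cite[II.4.6]{J} and \cite[Lemma 4.4]{C2}). Our way of producing points is a variant of the usual proof that coherent locales are spatial \cite[II.3.4]{J}, and is close to the completeness theorem for entailment relations \cite{CC}. Closed subsets of Cantor cubes are used for Stone and Priestley duality by Bekkali, Pouzet and Zhani \cite{BPZ}, who in particular determine when the directed ideals of a poset form a closed set. The nearest relative of Theorem \ref{main}(i) known to us is Schwidefsky's Stone-type duality between distributive $c$-posets and spaces with a chosen base, presented in \cite[section 2]{BKS}.

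Two statements of \cite{C2} are false if taken literally. Its Theorem 4.7 needs the compactness hypothesis which its proof uses. In the description of the dual spaces, the distinguished clopen sets must be required to form a basis, and not merely to separate points. We prove the statements with these provisos and give counterexamples without them.

Section \ref{sites} fixes the hypotheses on the posets, and section \ref{spaces} contains the topological lemma. The duality, in its topological and algebraic forms, is proved in section \ref{general}. In section \ref{ex} we deduce the concrete Priestley-type dualities of \cite{C2}.

\section{Coherent sites}\label{sites}

Lattices and their homomorphisms are bounded. We write $\two=\{0,1\}$ and identify subsets of a set $C$ with elements of $\two^{C}$. We use the compactness of $\two^{C}$ and the prime filter theorem \cite[I.2]{J}:
\begin{quote}
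(PF) If $u\nleq v$ in a distributive lattice $L$, there is a lattice homomorphism $h\colon L\to\two$ with $h(u)=1$ and $h(v)=0$.
\end{quote}

\subsection{Sites and their models}

Let $J$ be a Grothendieck topology on a poset $C$. For $c\in C$ and $S\subseteq C$, write $c\lhd S$ if $\dn c\cap\dn S\in J(c)$. In this notation the axioms of a Grothendieck topology read:
\begin{enumerate}
\item[(G1)] if $c\in\dn S$ then $c\lhd S$;
\item[(G2)] if $c\lhd S$, and $s\lhd S'$ for all $s\in S$, then $c\lhd S'$;
\item[(G3)] if $c\lhd S$ and $c\lhd S'$ then $c\lhd\dn S\cap\dn S'$.
\end{enumerate}
An \emph{ideal} is a subset $I$ such that $c\lhd I$ implies $c\in I$. The ideals form a complete lattice $\Id(C)$, in which meets are intersections and $\bigvee_k I_k=\{c\mid c\lhd\bigcup_k I_k\}$. By (G3) this lattice is a frame. The topology is \emph{subcanonical} if every $\dn c$ is an ideal. By a \emph{site} we mean a poset with a subcanonical topology.

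\begin{definition}
A \emph{model} of a site $C$ in a frame $L$ is a map $f\colon C\to L$ such that
\begin{enumerate}
\item[(M1)] $1\leq\bigvee_{c\in C}f(c)$;
\item[(M2)] $f(a)\wedge f(b)\leq\bigvee_{c\leq a,b}f(c)$ for all $a,b\in C$;
\item[(M3)] $f(c)\leq\bigvee_{s\in S}f(s)$ whenever $c\lhd S$.
\end{enumerate}
A \emph{point} of $C$ is a model in $\two$. A \emph{morphism of sites} is a map $f\colon C\to D$ such that $c\mapsto\dn f(c)$ is a model in $\Id(D)$.
\end{definition}

These are the axioms of the theory of $J$-prime filters. Models are monotone by (M3), and $c\mapsto\dn c$ is a model in $\Id(C)$. A point is a non-empty, downward directed set $F\subseteq C$ which meets $S$ whenever $c\in F$ and $c\lhd S$. We let $X_C\subseteq\two^{C}$ be the set of points, with the product topology and the inclusion order, and we put
\[
[c]=\{F\in X_C\mid c\in F\}.
\]

\begin{definition}
A site $C$ is \emph{coherent} if there is a set $\mathbb T$ of finite inequalities
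\[
f(a_1)\wedge\dots\wedge f(a_m)\leq f(b_1)\vee\dots\vee f(b_n)\qquad(m,n\geq0)
\]
such that a map $f$ from $C$ to a frame is a model if and only if it satisfies $\mathbb T$. A map from $C$ to a Boolean algebra which satisfies $\mathbb T$ is a \emph{Boolean model}.
\end{definition}

This is the coherence hypothesis of \cite{C2}. Since lattice homomorphisms preserve finite inequalities, it has the following consequence:
\begin{quote}
($\dagger$) If $L$ is a lattice, $f\colon C\to L$ satisfies $\mathbb T$, and $h\colon L\to\two$ is a lattice homomorphism, then $h\circ f$ is a point.
\end{quote}
By (PF), the Boolean models are exactly the maps for which all these composites are points, so the notion does not depend on $\mathbb T$.

\subsection{Invariants}

Let $\Gamma$ be a property of families of elements of a frame, invariant under isomorphisms of frames. A \emph{refinement} of a family $(u_i)$ is a family with the same join, each member of which lies below some $u_i$. A \emph{$\Gamma$-refinement} is a refinement satisfying $\Gamma$. Following \cite{C1}, an element $u$ is \emph{$\Gamma$-compact} if every family with join $u$ has a $\Gamma$-refinement.

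\begin{definition}
The invariant $\Gamma$ \emph{recognizes} a site $C$ if the $\Gamma$-compact elements of $\Id(C)$ are exactly the principal ideals $\dn c$.
\end{definition}

This is all we shall assume about $\Gamma$. In \cite{C2} the topologies are assumed to be `$\Gamma$-induced', for an invariant satisfying the hypotheses of \cite[Theorem 3.25]{C1}. Applied to the embedding $C\to\Id(C)$, those assumptions give conditions (a) and (b) of the next lemma, so they imply ours.

\begin{lemma}\label{induced}
Suppose that for every $S\subseteq C$:
\begin{enumerate}[(a)]
\item $S$ generates a covering sieve on some element if and only if $(\dn s)_{s\in S}$ has a $\Gamma$-refinement consisting of principal ideals;
\item if $(\dn s)_{s\in S}$ has a $\Gamma$-refinement, it has one consisting of principal ideals.
\end{enumerate}
Then $\Gamma$ recognizes $C$.
\end{lemma}

\begin{proof}
The set $S$ generates a covering sieve on $c$ exactly when $\bigvee_{s\in S}\dn s=\dn c$. Hence a family of principal ideals has a $\Gamma$-refinement if and only if its join is principal. Applying this to $(\dn s)_{s\in I}$ shows that a $\Gamma$-compact ideal $I$ is principal. Conversely, if $\dn c=\bigvee_k I_k$, the family of all $\dn s$ with $s\in\bigcup_k I_k$ has join $\dn c$. It therefore has a $\Gamma$-refinement, which also refines $(I_k)$.
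\end{proof}

\section{Ordered spaces with a basis}\label{spaces}

For a partially ordered topological space $Y$, let $\OU(Y)$ be the frame of open upper sets. Its finite meets and arbitrary joins are intersections and unions.

\begin{definition}
An \emph{upper basis} of a compact ordered space $Y$ is a set $A$ of clopen upper sets such that, for every $y\in Y$, the set $A_y=\{a\in A\mid y\in a\}$
\begin{enumerate}
\item[(B1)] has intersection $\up y$;
\item[(B2)] is non-empty and downward directed.
\end{enumerate}
\end{definition}

Condition (B1) says that whenever $y\nleq z$, some member of $A$ contains $y$ and omits $z$. Thus $Y$ has an upper basis if and only if it is a Priestley space, in which case the set of all clopen upper sets is one.

\begin{lemma}\label{basis}
Let $A$ be an upper basis of $Y$.
\begin{enumerate}[(i)]
\item Every open upper set is a union of members of $A$.
\item Ordered by inclusion, and with $a\lhd S$ meaning $a\subseteq\bigcup S$, the set $A$ is a coherent site.
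\item The map $y\mapsto A_y$ is an isomorphism of ordered spaces $Y\to X_A$, under which $a$ corresponds to $[a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\subseteq A$ be non-empty and downward directed, and let $W$ be open. Compactness, applied to the closed sets $a\setminus W$ with $a\in F$, gives
\begin{equation}\tag{$*$}
\textstyle\bigcap F\subseteq W\quad\Longrightarrow\quad a\subseteq W\text{ for some }a\in F.
\end{equation}

(i) If $W$ is an open upper set and $y\in W$, apply $(*)$ to $F=A_y$.

(ii) Axioms (G1), (G2) and subcanonicity are clear, and (G3) follows from (B2). Consider the inequalities $\bigwedge_{a\in E}f(a)\leq\bigvee_{s\in S}f(s)$, where $E,S\subseteq A$, $|E|\leq2$ and $\bigcap E\subseteq\bigcup S$. They include (M1)--(M3), by (B2). They hold in every model, because the left side is below the join of the $f(c)$ with $c\subseteq\bigcap E$, and $c\lhd S$ for each such $c$. As $\bigcap E$ is compact, each of them follows from one with $S$ finite.

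(iii) Each $A_y$ is a point by (B2). The inverse image of $[a]$ is $a$, so the map is continuous, and it is an order embedding by (B1). Given a point $F$, put $W=\bigcup(A\setminus F)$. No $a\in F$ is contained in $W$, since $a\lhd A\setminus F$ would force $F$ to meet $A\setminus F$. By $(*)$ there is $y\in\bigcap F\setminus W$, and then $A_y=F$. Finally, a continuous bijection from a compact space to a Hausdorff space is a homeomorphism.
\end{proof}

We always regard an upper basis as a site in this way.

\section{The general duality}\label{general}

\subsection{The space of points}

\begin{theorem}\label{rep}
Let $C$ be a coherent site.
\begin{enumerate}[(i)]
\item $X_C$ is a Priestley space, with upper basis $A_C=\{[c]\mid c\in C\}$.
\item The map $I\mapsto[I]=\bigcup_{c\in I}[c]$ is a frame isomorphism $\Id(C)\to\OU(X_C)$ which sends $\dn c$ to $[c]$. In particular $c\mapsto[c]$ is an isomorphism of sites $C\to A_C$.
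\item The algebra $\Clop(X_C)$ of clopen sets is free on $C$: the map $c\mapsto[c]$ is a Boolean model, and every Boolean model $f\colon C\to B$ extends along it to a unique homomorphism $\Clop(X_C)\to B$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Each inequality in $\mathbb T$ involves finitely many coordinates, so $X_C$ is closed in $\two^{C}$ and hence compact. The sets $[c]$ are clopen upper sets. Those containing a point $F$ are the $[c]$ with $c\in F$; they form a non-empty directed family with intersection $\up F$.

(ii) The map is monotone. If $U$ is an open upper set then $I=\{c\mid[c]\subseteq U\}$ is an ideal by (M3), and $[I]=U$ by Lemma \ref{basis}(i). It remains to see that the map reflects inclusions. If $I\nsubseteq I'$, choose $c\in I\setminus I'$. By (PF) there is a lattice homomorphism $h\colon\Id(C)\to\two$ with $h(\dn c)=1$ and $h(I')=0$. By ($\dagger$), the set $\{a\mid h(\dn a)=1\}$ is a point. It contains $c$ and is disjoint from $I'$, so it lies in $[I]\setminus[I']$.

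(iii) The map $c\mapsto[c]$ satisfies $\mathbb T$ because it does so at every point. By compactness every clopen set has the form $t([c_1],\dots,[c_n])$ for a Boolean term $t$. The extension must send this set to $t(f(c_1),\dots,f(c_n))$, and we need only check that this rule is well defined. If two terms $t,t'$ take different values at $f(c_1),\dots,f(c_n)$, then by (PF) some homomorphism $h\colon B\to\two$ distinguishes these values. By ($\dagger$), $h\circ f$ is a point, and it lies in exactly one of $t([c_1],\dots,[c_n])$ and $t'([c_1],\dots,[c_n])$.
\end{proof}

\subsection{The duality theorem}

Let $\K$ be a category of coherent sites and all the morphisms between them. Without loss of generality, $\K$ is closed under isomorphism. Let $\Gamma$ be an invariant which recognizes each object of $\K$. For a compact ordered space $Y$, write $Y^{\Gamma}$ for the set of clopen upper sets which are $\Gamma$-compact in $\OU(Y)$.

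The category $\Pries$ has as objects the compact ordered spaces $Y$ such that $Y^{\Gamma}$ is an upper basis which, as a site, belongs to $\K$. Its arrows are the continuous monotone maps $g\colon Y\to Z$ whose inverse image sends $Z^{\Gamma}$ into $Y^{\Gamma}$.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}[(i)]
\item The assignment $C\mapsto(X_C,A_C)$ is a dual equivalence between the category of all coherent sites and the category of Priestley spaces with a chosen upper basis. The arrows of the latter are the continuous monotone maps whose inverse images preserve the chosen bases.
\item The assignment $C\mapsto X_C$ is a dual equivalence between $\K$ and $\Pries$, with inverse $Y\mapsto Y^{\Gamma}$.
\item A Priestley space $Y$ belongs to $\Pries$ if and only if $\OU(Y)\cong\Id(C)$ for some $C$ in $\K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem \ref{rep}(ii), a map $f\colon C\to D$ is a morphism of sites if and only if $c\mapsto[f(c)]$ is a model in $\OU(X_D)$. This can be checked pointwise, so it says that $f^{-1}(G)\in X_C$ for every $G\in X_D$. A morphism $f$ therefore gives, functorially, a monotone map $X_f\colon G\mapsto f^{-1}(G)$. It satisfies $X_f^{-1}[c]=[f(c)]$, so it is continuous and preserves the bases.

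Conversely, if $g\colon X_D\to X_C$ preserves the bases, there is a unique map $f\colon C\to D$ with $g^{-1}[c]=[f(c)]$ for all $c$. This equation says that $g(G)=f^{-1}(G)$ for all $G$, so $f$ is a morphism and $g=X_f$. The functor is thus full and faithful. It is essentially surjective by Lemma \ref{basis}.

(ii) For $C$ in $\K$ we have $(X_C)^{\Gamma}=A_C$, by Theorem \ref{rep}(ii). Hence the pairs corresponding to objects of $\K$ under (i) are exactly the pairs $(Y,Y^{\Gamma})$ with $Y$ in $\Pries$, and the arrows between them are those of $\Pries$.

(iii) Necessity follows from (ii) and Theorem \ref{rep}(ii). Conversely, transport $A_C$ along an isomorphism $\OU(X_C)\cong\OU(Y)$. The resulting sets are compact elements of $\OU(Y)$, so by Lemma \ref{basis}(i) they are finite unions of clopen upper sets, and hence clopen. They are also exactly the $\Gamma$-compact elements, so they make up $Y^{\Gamma}$. Every open upper set is a union of them, which gives (B1) and (B2), and the isomorphism preserves and reflects covers.
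\end{proof}

\begin{remarks}
\leavevmode
\begin{enumerate}[(a)]
\item The sets $[c]$ generate the topology $\OU(X_C)$, whose specialization order is inclusion, and together with their complements they generate the topology of $X_C$. So $C\mapsto X_C$ is the functor $A_p$ of \cite{C2}, and $\Pries$ is its extended image. By (iii), any characterization of the frames $\Id(C)$ also characterizes the objects of this image. If $\K$ is given fewer arrows, still including the isomorphisms, the duality restricts to the maps whose inverse images are arrows of $\K$.

\item Theorem \ref{rep}(ii) identifies $\Id(C)$ with the intersection, inside the powerset of $X_C$, of the frame of open sets and the frame of upper sets. This is a pullback of frames, that is, a pushout of localic toposes, and it is the `Priestley context' of \cite[Theorem 4.7]{C2}.

\item In \cite{C2} the free algebra $m\colon C\to L$ is taken relative to a class $\mathcal M$ of maps into Boolean algebras. The two-valued members of $\mathcal M$ are the points, and a map belongs to $\mathcal M$ if its composites with a jointly injective family of homomorphisms do. By (PF) and ($\dagger$), $\mathcal M$ then contains all Boolean models. The homomorphisms $h\colon L\to\two$ for which $h\circ m$ is a point are also assumed to separate $L$ \cite[Theorem 2.7]{C2}, so $m$ is itself a Boolean model. Hence $L$ is the algebra of Theorem \ref{rep}(iii).
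\end{enumerate}
\end{remarks}

\subsection{The algebraic form}

Stone duality for Boolean algebras \cite[II.4]{J} enters only here, as a dictionary. It identifies Priestley spaces with pairs $(B,\leq)$, where $B$ is a Boolean algebra and $\leq$ is a Priestley order on its spectrum $\Spec(B)$. The clopen upper sets become the \emph{upper elements} of $B$.

Write $B^{\Gamma}\subseteq B$ for $(\Spec(B),\leq)^{\Gamma}$. An upper element $b$ lies in $B^{\Gamma}$ if and only if every finite family of upper elements with join $b$ has a $\Gamma$-refinement. Indeed, by Lemma \ref{basis}(i) and compactness, every family of open upper sets with union $b$ is refined by such a finite family. Let $(B_C,\leq_C)$ be the pair corresponding to $X_C$, so that $B_C$ is the free Boolean algebra on $C$.

\begin{theorem}\label{alg}
The following conditions on $(B,\leq)$ are equivalent.
\begin{enumerate}[(i)]
\item $(B,\leq)\cong(B_C,\leq_C)$ for some $C$ in $\K$.
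\item $B^{\Gamma}$ is an upper basis which, as a site, belongs to $\K$.
\item $B^{\Gamma}$ satisfies (B1), and it is the image of a map $i\colon C\to B$ exhibiting $B$ as the free Boolean algebra on some $C$ in $\K$.
\end{enumerate}
The functor $C\mapsto(B_C,\leq_C)$ is an equivalence from $\K$ to the category of these pairs. Its arrows are the homomorphisms $B\to B'$ which have monotone duals and send $B^{\Gamma}$ into $B'^{\,\Gamma}$.
\end{theorem}

\begin{proof}
The last assertion and the equivalence of (i) and (ii) translate Theorem \ref{main}(ii). Condition (i) implies (iii) by Theorem \ref{rep}. If (iii) holds, uniqueness of free algebras identifies $B$ with $\Clop(X_C)$ and $i(c)$ with $[c]$. The sets $[c]$ are then upper for $\leq$ and satisfy (B1), so $\leq$ is inclusion.
\end{proof}

We also obtain the criterion of \cite[Corollary 4.9]{C2}. Let $C$ be in $\K$ and let $i\colon C\to B$ be a map. Suppose that the relation $i^{-1}(F)\subseteq i^{-1}(F')$ on $\Spec(B)$ is antisymmetric, and use it as the order. Then $i$ exhibits $B$ as free on $C$ if and only if $B^{\Gamma}$ is an upper basis and $i$ is an isomorphism of sites onto it. One direction is Theorem \ref{rep}(i) and (ii); the other is Lemma \ref{basis}(iii) followed by Theorem \ref{rep}(iii).

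\subsection{On the hypotheses}

Theorem 4.7 of \cite{C2} is stated for a designated set $Y\subseteq X_C$ of points which separates the ideals of a site $C$. Its proof invokes a lemma which requires $Y$ to be compact in the product topology. In that case the sets $[c]\cap Y$ form an upper basis of $Y$ whose site is $C$. By Lemma \ref{basis}, $C$ is coherent and $Y=X_C$, so Theorem \ref{rep} covers every compact case. Without compactness the statement fails.

\begin{example}
Let $C$ be the lattice consisting of $\emptyset$ and the cofinite subsets of $\mathbb N$, with finite unions as covers. Let $Y$ consist of the points $\{c\mid n\in c\}$ for $n\in\mathbb N$. Let $\mathcal M$ be the class of maps $f\colon C\to B$ for which the homomorphisms $h\colon B\to\two$ with $h\circ f\in Y$ are jointly injective. The free algebra for $\mathcal M$ is the finite--cofinite algebra. If we equip it with unions as covers, the hypotheses of \cite[Theorem 4.7]{C2} hold. But $Y$ is discrete and trivially ordered, so all its subsets are open upper sets, whereas the ideals of $C$ give only the cofinite topology.
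\end{example}

Next, \cite[Theorem 4.8(ii) and Corollary 4.9]{C2} speak of identifying a set of upper elements with a structure in $\K$. We have taken this to mean that the set is an upper basis and that the identification respects covers. Separation and an isomorphism of posets do not suffice. The following example shows this, and also shows that (B2) must be added to the description of the dual spaces in \cite[section 5.1]{C2}.

\begin{example}
Let $\Gamma$ be the property of having exactly one member, so that $\Gamma$-compact means supercompact. Let $T$ be the compact space of finite and infinite binary words, with the prefix order, and let $Z\subseteq T$ be the Cantor set of infinite words. Put
\[
Y=(T\times\{0\})\cup(Z\times\{1\})\cup\{p\}.
\]
The first two parts carry the product topology and order. The point $p$ is isolated and minimal, with $\up p=\{p\}\cup(Z\times\{1\})$.

The sets $\up p$ and $\up(s,0)$, for finite words $s$, are clopen and supercompact, and they satisfy (B1). Neither $Y$ nor any clopen subset of the antichain $Z\times\{1\}$ is supercompact. Lemma \ref{basis}(i), applied to the finite intersections of the listed sets, therefore shows that they make up $Y^{\Gamma}$. As a poset, $Y^{\Gamma}$ is a tree with its root at the top, together with one incomparable element, so it is coherent in the sense of section \ref{posets}. Yet (B2) fails at every point of $Z\times\{1\}$. Hence $Y$ is not the space of points of a coherent poset.
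\end{example}

\section{Examples}\label{ex}

In each example we apply Theorem \ref{main}(ii). The arrows between spaces are always the continuous monotone maps whose inverse images preserve the $\Gamma$-compact clopen upper sets.

\subsection{The duality for distributive lattices}

In a distributive lattice, let $c\lhd S$ mean that $c$ is below a finite join of elements of $S$. The models and the morphisms are the lattice homomorphisms, so the site is coherent. Take $\Gamma$ to be finiteness; the compact ideals are the principal ones. For any Priestley space $Y$, the set $Y^{\Gamma}$ consists of all clopen upper sets, and by compactness its covers are of the kind just described. This is Priestley's duality.

\subsection{The duality for coherent posets}\label{posets}

In a poset $C$, let $c\lhd S$ mean $c\in\dn S$. The ideals are the lower sets, and the morphisms are the flat maps of \cite{C2}. The poset is called \emph{coherent} if $C$ and all the sets $\dn a\cap\dn b$ are finitely generated lower sets. In that case the joins in (M1) and (M2) can be restricted to the generators, so the site is coherent. The converse follows from Theorem \ref{rep}(ii) and the compactness of $X_C$ and $[a]\cap[b]$.

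Let $\Gamma$ be the property of having exactly one member; the supercompact lower sets are the principal ones. For a Priestley space $Y$, the set $Y^{\Gamma}$ consists of the \emph{weakly indecomposable} clopen upper sets, namely those which are not finite, possibly empty, unions of smaller ones. If such a set is contained in a union of open upper sets, it is contained in one of them. So whenever $Y^{\Gamma}$ is an upper basis, its covers are of the required kind.

Hence coherent posets are dual to the Priestley spaces in which every clopen upper set is a finite union of weakly indecomposable ones.

\subsection{The duality for meet-semilattices}

Meet-semilattices with a top element are coherent posets, and the flat maps between them are the maps preserving finite meets. We have $[1]=X_C$ and $[a\wedge b]=[a]\cap[b]$. Conversely, a family closed under finite intersections, including the empty one, is a meet-semilattice and satisfies (B2).

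Hence meet-semilattices are dual to the Priestley spaces whose weakly indecomposable clopen upper sets satisfy (B1) and are closed under finite intersections. This is a form of the duality of Hofmann, Mislove and Stralka \cite{HMS}.

\subsection{The duality for disjunctively distributive lattices}

Let $C$ be a meet-semilattice with top in which every finite, possibly empty, family of pairwise disjoint elements has a join, and in which meets distribute over these joins. Let $c\lhd S$ mean that $c$ is the join of such a family in $\dn S$. Distributivity gives (G2) and (G3). The models and the morphisms are the maps preserving finite meets and finite disjoint joins, so $C$ is a coherent site.

Let $\Gamma$ be the property of being finite and pairwise disjoint. Principal ideals are $\Gamma$-compact by the definition of $\lhd$. Conversely, a $\Gamma$-compact ideal $I$ is a join of pairwise disjoint ideals $I_1,\dots,I_n$, with $I_k\subseteq\dn a_k$ and $a_k\in I$. Write $a_k$ as a finite disjoint join of elements of $\bigcup_j I_j$, and let $e_k\in I_k$ be the join of those which lie in $I_k$. For $x\in I_k$, distributivity gives $x=x\wedge a_k=x\wedge e_k$. So $I_k=\dn e_k$, and $I=\dn(e_1\vee\dots\vee e_n)$. Thus $\Gamma$ recognizes $C$.

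In an ordered space, a finite disjoint union $V_1\cup\dots\cup V_n$ of open upper sets is $\Gamma$-compact if and only if each $V_k$ is. For the `if' direction, refine the traces of a covering on each $V_k$. For the other, complete a covering of $V_k$ by the remaining $V_j$, refine it, and keep the members lying below members of the original covering. Moreover, the $V_k$ are clopen if their union is.

Suppose now that $Y^{\Gamma}$ satisfies (B1) and is closed under finite intersections. By the previous paragraph it is closed under finite disjoint unions. Also, whenever $a\subseteq\bigcup S$ in $Y^{\Gamma}$, the set $a$ is a finite disjoint union of members of $Y^{\Gamma}$ lying in $\dn S$. So $Y^{\Gamma}$ is a site of the present kind.

Hence disjunctively distributive lattices are dual to the Priestley spaces whose $\Gamma$-compact clopen upper sets satisfy (B1) and are closed under finite intersections.

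\begin{thebibliography}{9}

\bibitem{BKS} N. A. Bazhenov, I. Sh. Kalimullin and M. V. Schwidefsky, \emph{An effective version of the Stone duality}, arXiv:2604.04492 (2026).

\bibitem{BPZ} M. Bekkali, M. Pouzet and D. Zhani, \emph{Incidence structures and Stone--Priestley duality}, arXiv:math/0601121 (2006).

\bibitem{C1} O. Caramello, \emph{A topos-theoretic approach to Stone-type dualities}, arXiv:1103.3493 (2011).

\bibitem{C2} O. Caramello, \emph{Priestley-type dualities for partially ordered structures}, arXiv:1203.2800 (2012). Our numbering refers to the version of March 2012.

\bibitem{CC} J. Cederquist and T. Coquand, Entailment relations and distributive lattices, in \emph{Logic Colloquium '98}, Lecture Notes in Logic 13 (2000), 127--139.

\bibitem{Co} W. H. Cornish, On H. Priestley's dual of the category of bounded distributive lattices, \emph{Mat. Vesnik} 12(27) (1975), 329--332.

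\bibitem{HMS} K. H. Hofmann, M. Mislove and A. Stralka, \emph{The Pontryagin duality of compact 0-dimensional semilattices and its applications}, Lecture Notes in Mathematics 396, Springer (1974).

\bibitem{J} P. T. Johnstone, \emph{Stone spaces}, Cambridge University Press (1982).

\bibitem{Pr} H. A. Priestley, Representation of distributive lattices by means of ordered Stone spaces, \emph{Bull. London Math. Soc.} 2 (1970), 186--190.

\end{thebibliography}

\end{document}
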